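\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Perturbation of normal operators under minimal smoothness}
\author{Claude}
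\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 47B15, 26A24, 26B30}
\keywords{Perturbation of eigenvalues, unbounded normal operators, Peano derivatives, special functions of bounded variation}

\begin{document}

\begin{abstract}
We study the eigenvalues of families of unbounded normal operators which share their domain and have compact resolvent. Along a $C^k$-curve, $1\le k\le\infty$, the eigenvalues can be chosen $C^1$, with derivatives that have a Taylor expansion of order $k-1$ at every point. Neither a H\"older condition nor a restriction on the order of contact is needed. For a Lipschitz family over $\R^n$, numbering the eigenvalues by their distance from a generic point gives a global $SBV_\loc$-parameterization with locally bounded gradient. For a $C^{1,1}$-family the gradient can be made $SBV_\loc$ as well. This answers questions of Kriegl and Michor and of Rainer.
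\end{abstract}

\maketitle

\section{Introduction and main results}

This article establishes the following result.

\begin{theorem}\label{main}
Let $A(x)$ be a family of normal operators in a Hilbert space $H$, all with the same domain and with compact resolvent.
\begin{enumerate}
\item[(A)] Let $1\le k\le\infty$ and let $A(t)$ be $C^k$ in $t\in\R$. Then the eigenvalues have a global parameterization by $C^1$-functions $\la_j$ such that, at every point of $\R$, $\la_j$ has a Taylor expansion of order $k$ and $\la_j'$ has one of order $k-1$. In particular, the $\la_j$ are twice differentiable if $k\ge2$.
\item[(B)] Let $A(t)$ be $C^{1,1}$ in $t\in\R$. Then every differentiable eigenvalue belongs to $W^{2,1}_\loc$. This applies to the $\la_j$ in \textup{(A)} if $k\ge 2$.
\item[(C)] Let $A(x)$ be $C^{0,1}$ in $x\in\R^n$. Given $z\in\C$, number the eigenvalues $\la_1(x),\la_2(x),\dots$ by increasing distance from $z$. Then, for almost every $z$, all $\la_j$ are locally bounded, belong to $SBV_\loc(\R^n)$, and are classically differentiable almost everywhere. On each compact set $K$ we have $|\nabla\la_j|\le C_K(1+|\la_j|)$ a.e., with $C_K$ independent of $j$ and $z$.
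\item[(D)] Let $A(x)$ be $C^{1,1}$ in $x\in\R^n$. Then the eigenvalues have a global parameterization $\la_j$ such that both $\la_j$ and its approximate gradient $\nabla\la_j$ belong to $SBV_\loc(\R^n)\cap L^\infty_\loc(\R^n)$.
\end{enumerate}
\end{theorem}

\subsection{Definitions and remarks}
The setting is that of \cite{R13}. Each $A(x)$ is a closed normal operator whose domain is a fixed dense subspace $V\subseteq H$. Regularity is meant in the weak sense: $A$ is $C^k$ (or $C^{0,1}$, or $C^{1,1}$) if $x\mapsto\ip{A(x)u}{v}$ is so for all $u\in V$ and $v\in H$. Lipschitz conditions are local.

A function $\la$ is an \emph{eigenvalue} of $A$ if $\la(x)$ is an eigenvalue of $A(x)$ wherever it is defined. A sequence $(\la_j)$ is a \emph{parameterization} if, for each $x$, it lists every eigenvalue of $A(x)$ as often as its multiplicity indicates. Ties in (C) are broken lexicographically in $\R^2$.

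A function $f$ has a \emph{Taylor expansion of order $m$} at $s$ if $f(t)=p(t)+o(|t-s|^m)$ for a polynomial $p$ with $p(s)=f(s)$; this is $m$-fold differentiability in the sense of Peano. Order $0$ means continuity, order $1$ means differentiability, and order $\infty$ means every finite order. The space $SBV$ is recalled in \ref{BV}.

The theorem and its proof remain valid if $\dim H<\infty$, and if $\R$ and $\R^n$ are replaced by an open interval and an open set, respectively.

\subsection{Explanation of the results and earlier work}
Theorem~\ref{main} strengthens parts (C), (E), and (F) of the main theorem of Rainer \cite[Theorem 1.1]{R13}. It also shows what remains of part (A) of that theorem if the condition on the order of contact is dropped. The gain is as follows.
\begin{itemize}
\item The H\"older conditions in the one-parameter results are removed, and these results are extended to all orders.
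\item In several parameters, quasianalyticity is replaced by a Lipschitz condition, and all eigenvalues are parameterized at once on the whole space.
\item A second order result is obtained in several parameters.
\end{itemize}

Kriegl and Michor \cite{KM03} obtained $C^1$ eigenvalues for $C^{1,\alpha}$-curves of self-adjoint operators. They posed the problem of constructing a $C^1$-curve whose eigenvalues cannot be chosen $C^1$. In \cite{R13}, normal $C^{1,\alpha}$-curves and $C^{2,\alpha}$-curves are shown to have $C^1$ and twice differentiable eigenvalues, respectively, and Section~8 there leaves open whether $C^1$ and $C^2$ suffice. By (A) they do, so the curve sought in \cite{KM03} does not exist. For matrices, the case $k=1$ of (A) is due to Rellich \cite{Rellich} (symmetric case) and the cases $k=1,2$ to \cite{R13}.

For $k\ge3$, part (A) appears to be new even for symmetric matrices. Expansions at one fixed parameter value are classical, cf.\ \cite[II \S5]{Kato}; the point of (A) is that one numbering works at all parameter values simultaneously. Eigenvalues of class $C^k$, $k\ge2$, are available under extra hypotheses such as finite order of contact or definability \cite{AKLM,R13,R14}, but not in general.

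Part (B) was proved for Hermitian matrices by Rainer \cite{R22}. The extension to normal operators is a small step. We include it because it follows quickly from a result needed for (D).

In \cite{R13}, $SBV$ eigenvalues with locally bounded gradient are obtained locally for quasianalytic families, and Section~6 there asks whether Lipschitz families of normal matrices admit them. Part (C) gives a positive answer. Parusi\'nski and Rainer \cite{PR20} select $SBV$ roots for arbitrary polynomials; this requires coefficients of high smoothness, depending on the degree, and the gradients are in general unbounded. Their recent paper \cite{PR26} treats Lipschitz and Sobolev families of normal matrices, with the eigenvalues regarded as a multivalued function. See also the survey \cite{PR23}. We know of no earlier form of (D) for normal matrices.

We add nothing to the statements of \cite{R13} on eigenvectors, Denjoy--Carleman classes, blow-ups, or infinite dimensional parameter spaces. Moreover, in the quasianalytic case the exceptional set in \cite{R13} has locally finite $(n-1)$-dimensional measure. This feature is necessarily lost in (C), see Example~\ref{ex2}.

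Several ideas are borrowed. The reduction to matrices by Riesz projections, and the procedure of splitting and dividing by $t$, come from \cite{Kato,AKLM,KM03,R13}. Lemma~\ref{local} adapts the proof of \cite[II Thm.\ 5.2]{Kato}. Convexity is used as in \cite{R22}. Choosing a cut by averaging is the method of D\'avila and Ignat \cite{DI} and of Canevari and Orlandi \cite{CO} for lifting $BV$ maps to covering spaces; see also \cite{PR20}, and \cite{CCGM} for $SBV$ liftings over certain quotients by finite groups. Lemma~\ref{proj} is a variant of the argument behind Almgren's embedding, cf.\ \cite{DS}.

Sections~\ref{secBV} and \ref{secsel} contain the selection results, for several parameters and for one parameter, respectively. Matrices are treated in Section~\ref{secmat}. Theorem~\ref{main} is proved in Section~\ref{secop}, and Section~\ref{secex} shows by examples that it is sharp.

\subsection*{Notation}
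We put $\N=\{0,1,2,\dots\}$. Inner products are linear in the first argument, $L(V,H)$ is the space of bounded operators, and $\spec A$ is the multiset of eigenvalues of $A$. For a matrix $M$ we write $\Re M=(M+M^*)/2$ and $\Im M=(M-M^*)/2\ii$. If $M$ is normal, their eigenvalues are the real and imaginary parts of those of $M$. The distance of two multisets $S=[a_1,\dots,a_N]$ and $T=[b_1,\dots,b_N]$ in a Euclidean space is
\[
d(S,T)=\min_{\sigma\in \mathrm S_N}\max_j|a_j-b_{\sigma(j)}|.
\]

\section{Unordered tuples and functions of bounded variation}\label{secBV}

\subsection{The classes $BV$ and $SBV$}\label{BV}
Let $U\subseteq\R^n$ be open. The derivative $Du$ of $u\in BV_\loc(U)$ is the sum of an absolutely continuous part, a jump part, and a Cantor part $D^cu$. One writes $u\in SBV_\loc(U)$ if $D^cu=0$. Vector and complex valued functions are treated componentwise. We use the following facts from \cite[3.73, 3.83, 3.91, 3.92]{AFP}.
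\begin{enumerate}
\item[(BV$_1$)] The measure $|D^cu|$ vanishes on the set where $u$ has no approximate limit, and on the set where the approximate limit is $0$.
\item[(BV$_2$)] The approximate gradient $\nabla u$ exists a.e.\ and is the density of the absolutely continuous part of $Du$. If $u,v\in BV_\loc(U)$, then $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$.
\end{enumerate}
Recall also that $\int_{U'}|u(x+y)-u(x)|\,dx=O(|y|)$ for $u\in BV_\loc(U)$ and $U'\Subset U$.

\begin{lemma}\label{mix}
Let $u\in BV_\loc(U)$ and $g_1,\dots,g_N\in SBV_\loc(U)$. If $u(x)$ lies in $\{g_1(x),\dots,g_N(x)\}$ for a.e.\ $x$, then $u\in SBV_\loc(U)$.
\end{lemma}

\begin{proof}
We have $D^c(u-g_l)=D^cu$ for each $l$. By (BV$_1$), at $|D^cu|$-almost every point all the functions $u-g_l$ have a nonzero approximate limit. There is no such point, because $\min_l|u-g_l|=0$ a.e.
\end{proof}

\subsection{Sorting by distance}
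Let $S$ be a multiset in $\R^q$ with finitely many elements in each bounded set, and let $z\in\R^q$. We list the elements of $S$ as $S^z_1,S^z_2,\dots$ by increasing distance from $z$, breaking ties lexicographically. On finite tuples this operation is jointly Borel in the tuple and in $z$.

\begin{lemma}\label{sort}
Let $S=[a_1,\dots,a_N]$ and $T$ be multisets with $N$ elements in $\R^q$, and put $\delta=d(S,T)$.
\begin{enumerate}
\item For all $z$ and $j$,
\[
|S^z_j-T^z_j|\le\delta+\max\big\{|a_i-a_l| : \big||a_i-z|-|a_l-z|\big|\le2\delta\big\}.
\]
\item If $S$ and $T$ lie in the ball $B$ of radius $\rho$ about $0$, then
\[
\int_B|S^z_j-T^z_j|\,dz\le(1+4N^2)(2\rho)^q\,\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $T=[b_1,\dots,b_N]$ with $|a_l-b_l|\le\delta$ for all $l$. Let $S^z_j=a_i$ and $T^z_j=b_l$. Increasing rearrangement of real tuples is $1$-Lipschitz for the maximum norm, so $\big||a_i-z|-|b_l-z|\big|\le\delta$. Hence $\big||a_i-z|-|a_l-z|\big|\le2\delta$. Finally, $|a_i-b_l|\le\delta+|a_i-a_l|$.

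(2) Let $a_i\ne a_l$. If $z\in B$ satisfies $\big||a_i-z|-|a_l-z|\big|\le2\delta$, then
\[
\big||a_i-z|^2-|a_l-z|^2\big|\le8\rho\delta .
\]
The function inside the modulus is affine in $z$, with gradient of length $2|a_i-a_l|$. So these $z$ lie in a slab of width $8\rho\delta/|a_i-a_l|$, which meets $B$ in a set of volume at most $4(2\rho)^q\delta/|a_i-a_l|$. Bound the maximum in (1) by a sum over all pairs and integrate.
\end{proof}

\begin{proposition}\label{lift}
Let $f_1,\dots,f_N:U\to\R^q$ be bounded and measurable, and put $F=[f_1,\dots,f_N]$. Suppose that, for each $U'\Subset U$,
\begin{equation}\label{transl}
\int_{U'}d(F(x+y),F(x))\,dx=O(|y|)\quad\text{as }y\to0 .
\end{equation}
Then, for almost every $z\in\R^q$, the functions $x\mapsto F(x)^z_j$ belong to $BV_\loc(U)$.
\end{proposition}

\begin{proof}
Fix $j$, an open set $U'\Subset U$, and a ball $B$ about $0$ containing the values of all $f_l$. With the standard basis $e_1,\dots,e_n$ of $\R^n$ and large $r\in\N$, put
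\[
\Delta_r(z)=r\sum_{i=1}^n\int_{U'}\big|F(x+e_i/r)^z_j-F(x)^z_j\big|\,dx .
\]
By Fubini's theorem, Lemma~\ref{sort}(2), and \eqref{transl}, the integrals $\int_B\Delta_r$ are bounded. By Fatou's lemma, $\liminf_r\Delta_r(z)<\infty$ for a.e.\ $z\in B$. For such $z$, a subsequence of the difference quotients of $x\mapsto F(x)^z_j$ is bounded in $L^1(U')$, so the partial derivatives of this function are finite measures on $U'$. Now exhaust $U$ and $\R^q$ by countably many $U'$ and $B$.
\end{proof}

For $\theta\in\R$ define $\pr_\theta:\C^q\to\R^q$ by $\pr_\theta v=\Re(e^{-\ii\theta}v)$, taken componentwise.

\begin{lemma}\label{proj}
Let $\Theta=\{\pi l/(N^2+1):0\le l\le N^2\}$. There is $C=C(N,q)$ such that all multisets $S,T$ with $N$ elements in $\C^q$ satisfy
\[
d(S,T)\le C\max_{\theta\in\Theta}d(\pr_\theta S,\pr_\theta T).
\]
\end{lemma}

\begin{proof}
For distinct $\theta,\theta'\in\Theta$ the real linear map $(\pr_\theta,\pr_{\theta'})$ is injective. Hence there is $c>0$ such that each $v$ satisfies $|\pr_\theta v|<c|v|$ for at most one $\theta\in\Theta$. There are at most $N^2$ differences $v=a-b$ with $a\in S$ and $b\in T$, so some $\theta\in\Theta$ satisfies $|\pr_\theta v|\ge c|v|$ for all of them. For this $\theta$ we get $d(\pr_\theta S,\pr_\theta T)\ge c\,d(S,T)$.
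\end{proof}

\section{Continuous sections of weighted spaces}\label{secsel}

\subsection{Admissible weights}
Let $X$ be a Hausdorff space and $\tau:X\to\R$ a continuous map. We say that $\xi\in X$ lies \emph{over} $\tau(\xi)$. For a \emph{weight} $\omega:X\to\N$, a set $O\subseteq X$, and $t\in\R$, put
\[
\omega(O,t)=\sum_{\xi\in O,\ \tau(\xi)=t}\omega(\xi).
\]
An open neighborhood $O$ of $\xi$ is \emph{regular} if $\omega(O,t)=\omega(\xi)$ for all $t$ in a neighborhood of $\tau(\xi)$. The weight is \emph{admissible} if every point has arbitrarily small regular neighborhoods. An \emph{$\omega$-section} is a continuous map $\sigma$ from an interval to $X$ with $\tau(\sigma(t))=t$ and $\omega(\sigma(t))\ge1$ for all $t$.

In this section $\omega$ is admissible.

\begin{lemma}\label{limit}
Let $O\subseteq X$ be open, and let $\omega(O,t)$ be finite and constant for $t$ in a neighborhood of $b$. Let $\xi_1,\dots,\xi_r$ be the points of positive weight in $O$ over $b$, and let $O_l$ be any neighborhood of $\xi_l$.
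\begin{enumerate}
\item For $t$ near $b$, the points of positive weight in $O$ over $t$ all lie in $\bigcup_lO_l$, and each $O_l$ contains one of them.
\item An $\omega$-section with values in $O$, defined on an open interval with endpoint $b$, converges to one of the $\xi_l$ as $t\to b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the $O_l$ are regular, pairwise disjoint, and contained in $O$. For $t$ near $b$ we then have $\omega(O_l,t)=\omega(\xi_l)\ge1$ and $\sum_l\omega(O_l,t)=\omega(O,t)$. This gives (1). By connectedness, a section as in (2) stays in a single $O_l$ near $b$. Applying (1) to smaller neighborhoods shows that it converges to $\xi_l$.
\end{proof}

\begin{lemma}\label{local}
Through each point $\xi$ with $\omega(\xi)\ge1$ passes an $\omega$-section defined on an open interval.
\end{lemma}

\begin{proof}
We use induction on $N=\omega(\xi)$. Choose an open set $O\ni\xi$ and an open interval $J\ni\tau(\xi)$ with $\omega(O,t)=N$ for all $t\in J$. Let $E$ be the set of $t\in J$ over which $O$ has just one point of positive weight, and call this point $\sigma(t)$. Then $\tau(\xi)\in E$ and $\sigma(\tau(\xi))=\xi$. By Lemma~\ref{limit}(1), $E$ is closed in $J$. If $N=1$, then $E=J$.

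Let $J'$ be a component of $J\setminus E$. The points of $O$ over $J'$ have weight less than $N$. By induction, each of those with positive weight lies on a local $\omega$-section, which has values in $O$ after shrinking its domain. By Zorn's lemma there is a maximal $\omega$-section with values in $O$ on an open subinterval of $J'$. If an endpoint of its domain belonged to $J'$, we could extend the section to this endpoint by Lemma~\ref{limit}(2), and beyond it by attaching a local section. So it is defined on all of $J'$.

Doing this for every $J'$ defines $\sigma$ on $J$. At the points of $E$ it is continuous by Lemma~\ref{limit}(1) with $r=1$.
\end{proof}

\begin{lemma}\label{subtract}
If $\sigma:\R\to X$ is an $\omega$-section, then $\omega-1_{\sigma(\R)}$ is admissible.
\end{lemma}

\begin{proof}
Let $\xi$ lie over $s$. If $\xi=\sigma(s)$, every neighborhood of $\xi$ contains $\sigma(t)$ for $t$ near $s$. Otherwise, every sufficiently small neighborhood of $\xi$ misses $\sigma(t)$ for $t$ near $s$. In both cases small regular neighborhoods of $\xi$ remain regular.
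\end{proof}

\section{Perturbation theory for normal matrices}\label{secmat}

By the Hoffman--Wielandt inequality \cite{HW}, normal matrices $M_1,M_2$ satisfy
\begin{equation}\label{HW}
d(\spec M_1,\spec M_2)\le\|M_1-M_2\|_2,
\end{equation}
where $\|\cdot\|_2$ is the Frobenius norm. By Weyl's inequality, the ordered eigenvalues of a Hermitian matrix are Lipschitz functions of the matrix \cite[III.2.6]{Bhatia}.

\subsection{Splitting}\label{split}
Let $M_0$ be normal, and let $D\subseteq\C$ be an open disc whose boundary misses $\spec M_0$. Let $e_1,\dots,e_r$ be an orthonormal basis of the sum of the eigenspaces belonging to eigenvalues in $D$. For $M$ near $M_0$ define $r\times r$ matrices $G$ and $B$ by
\begin{equation}\label{GB}
\begin{aligned}
G_{jl}&=-\frac1{2\pi\ii}\int_{\partial D}\ip{(M-\zeta)^{-1}e_l}{e_j}\,d\zeta,\\
B_{jl}&=-\frac1{2\pi\ii}\int_{\partial D}\zeta\,\ip{(M-\zeta)^{-1}e_l}{e_j}\,d\zeta .
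\end{aligned}
\end{equation}
Since $G=\I$ for $M=M_0$, the map $\Phi_D(M)=G^{-1/2}BG^{-1/2}$ is smooth on a neighborhood of $M_0$ in the space of all matrices.

Suppose that $M$ is normal. Its Riesz projection $P=-\frac1{2\pi\ii}\int_{\partial D}(M-\zeta)^{-1}d\zeta$ is orthogonal, and it has rank $r$ because it is close to that of $M_0$. Put $Tc=P\sum_lc_le_l$ for $c\in\C^r$. From $P^*=P=P^2$ we get $G=T^*T$ and $B=T^*MT$. Thus $TG^{-1/2}$ is an isometry onto the range of $P$, and $\Phi_D(M)$ is unitarily equivalent to the restriction of $M$ to this range. So \emph{$\Phi_D(M)$ is normal, and its eigenvalues are those of $M$ in $D$, with multiplicities.}

\begin{lemma}\label{slope}
Let $M(x)$ be a family of normal matrices, or of operators as in Theorem~\ref{main}, and let $\la$ be an eigenvalue which is continuous at $x_0$. If $x$ is near $x_0$ and $v$ is a unit eigenvector of $M(x)$ for $\la(x)$, then
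\[
|\la(x)-\la(x_0)|\le\|(M(x)-M(x_0))v\| .
\]
In particular, a curve of normal matrices satisfies $|\la'(t)|\le\|M'(t)\|$ wherever both derivatives exist.
\end{lemma}

\begin{proof}
Since $M(x_0)$ is normal, the distance from $\la(x)$ to $\spec M(x_0)$ is at most $\|(M(x_0)-\la(x))v\|=\|(M(x_0)-M(x))v\|$. For $x$ near $x_0$, the closest point of $\spec M(x_0)$ is $\la(x_0)$.
\end{proof}

\begin{proposition}\label{normalform}
Let $1\le m<\infty$, and let $M(t)$ be a $C^m$-curve of normal matrices near $s\in\R$. There are distinct polynomials $p_1,\dots,p_r$ of degree at most $m$ and curves $F_1,\dots,F_r$ of normal matrices near $s$ such that:
\begin{enumerate}
\item $M(t)$ and $\bigoplus_l(p_l(t)\I+F_l(t))$ have the same eigenvalues, with multiplicities;
\item $F_l(s)=0$, $F_l$ is $C^1$ off $s$, and, as $t\to s$,
\[
F_l(t)=o(|t-s|^m),\qquad F_l'(t)=o(|t-s|^{m-1}).
\]
\end{enumerate}
\end{proposition}

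\begin{proof}
Let $s=0$. Say that a curve $E$ is $C^0_*$ if it is continuous, $C^1$ off $0$, and $tE'(t)\to0$ as $t\to0$. For $m\ge1$ put $C^m_*=C^m$. These classes are preserved by composition with smooth maps. If $m\ge1$ and $E$ is $C^m_*$ with $E(0)=0$, then $E/t$ is $C^{m-1}_*$. Indeed, $E(t)/t=\int_0^1E'(ut)\,du$, and $t(E/t)'=E'-E/t\to0$.

We show by induction on $m\ge0$ that a normal $C^m_*$-curve $M$ has the same eigenvalues as a curve $\bigoplus_l(p_l(t)\I+t^mE_l(t))$, where $\deg p_l\le m$ and the $E_l$ are normal $C^0_*$-curves with $E_l(0)=0$. Apply \ref{split} to small discs about the distinct eigenvalues of $M(0)$. This reduces us to the case that $M(0)$ has a single eigenvalue $\mu$, and then $M(0)=\mu\I$ by normality. If $m=0$, take $p=\mu$ and $E=M-\mu\I$. If $m\ge1$, write $M=\mu\I+t\tilde M$. The curve $\tilde M$ is normal and $C^{m-1}_*$, so the induction hypothesis applies to it and gives the assertion for $M$.

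Finally, merge blocks with equal $p_l$ and put $F_l=t^mE_l$. Then (2) holds, since $F_l'=t^{m-1}(mE_l+tE_l')$ off $0$.
\end{proof}

\begin{proposition}\label{herm}
Let $h(x)$ be a $C^{1,1}$-family of Hermitian $N\times N$ matrices on an open set $U\subseteq\R^n$, with eigenvalues $\nu_1\le\dots\le\nu_N$. Then $\nabla\nu_j\in SBV_\loc(U)$ for all $j$.
\end{proposition}

\begin{proof}
By Ky Fan's principle, the sum of the $l$ largest eigenvalues is the maximum of $\tr(\Pi h(x))$ over all orthogonal projections $\Pi$ of rank $l$. Locally there is a constant $C$ such that all functions $\tr(\Pi h(x))+C|x|^2$ are convex. So each $\nu_j$ is locally a difference of convex functions, and $\nabla\nu_j\in BV_\loc(U)$ by \cite[\S6.3]{EG}.

Fix $j$, and put $\nu_0=-\infty$ and $\nu_{N+1}=\infty$. For $1\le a\le j\le b\le N$ let
\[
\Omega_{ab}=\{\nu_{a-1}<\nu_a,\ \nu_b<\nu_{b+1}\},\qquad Z_{ab}=\{x\in\Omega_{ab}:\nu_a(x)=\nu_b(x)\}.
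\]
The Borel sets $Z_{ab}$ cover $U$, so it suffices to show that $|D^c\nabla\nu_j|(Z_{ab})=0$. On the open set $\Omega_{ab}$ the mean $\bar\nu$ of $\nu_a,\dots,\nu_b$ is $C^{1,1}$, because locally it is the normalized trace of some $\Phi_D(h)$. The functions
\[
g_l=\sum_{i=l}^b(\nu_i-\bar\nu),\qquad a\le l\le b+1,
\]
are locally Lipschitz and nonnegative on $\Omega_{ab}$. They vanish on $Z_{ab}$, and $\nabla g_l\in BV_\loc(\Omega_{ab})$.

Let $x\in Z_{ab}$ be a point at which $\nabla g_l$ has an approximate limit $v$. As $\rho\to0^+$, the functions $y\mapsto g_l(x+\rho y)/\rho$ on the unit ball are uniformly Lipschitz and vanish at $0$, and their gradients converge to $v$ in $L^1$. Hence they converge uniformly to $y\mapsto v\cdot y$. They are nonnegative, so $v=0$. By (BV$_1$), $|D^c\nabla g_l|(Z_{ab})=0$. The assertion follows from $\nu_j=\bar\nu+g_j-g_{j+1}$.
\end{proof}

\begin{proposition}\label{W21}
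Every differentiable eigenvalue $\la$ of a $C^{1,1}$-curve $M$ of normal matrices has a locally absolutely continuous derivative.
\end{proposition}

\begin{proof}
It suffices to treat $f=\Re\la$, which is an eigenvalue of $\Re M$; the imaginary part is analogous. Let $\nu_j$ be the ordered eigenvalues of $\Re M$, and let $u_j$ be the right-continuous representative of $\nu_j'$. By Proposition~\ref{herm}, $u_j$ is locally the sum of an absolutely continuous function and a jump function. Let $u_j'\in L^1_\loc$ be the derivative of the first summand.

The outer measure of $u_j([a,b])$ is at most $\int_a^b|u_j'|$. To see this, cut $[a,b]$ at finitely many jump points and bound the measure of the image of each piece by the variation on that piece. The total exceeds $\int_a^b|u_j'|$ at most by the sum of the moduli of the remaining jumps, which can be made arbitrarily small.

Outside a countable set all $u_j$ are continuous, so that all $\nu_j$ are differentiable with derivative $u_j$. At such a point $t$ we have $f'(t)\in\{u_1(t),\dots,u_N(t)\}$, since $f$ agrees with one fixed $\nu_j$ along a sequence of points $t_l\ne t$ tending to $t$. By Darboux's theorem, $f'([a,b])$ is an interval. Therefore
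\[
|f'(b)-f'(a)|\le\sum_j\int_a^b|u_j'|\qquad\text{for all }a<b. \qedhere
\]
\end{proof}

\section{Perturbation theory for unbounded normal operators}\label{secop}

Let $A$ be as in Theorem~\ref{main}; in every case it is at least $C^{0,1}$. We give $V$ the graph norm of $A(0)$. By the closed graph theorem, $A(x)\in L(V,H)$ for all $x$. Applying the uniform boundedness principle to difference quotients gives the following, cf.\ \cite{KM03,R13}.
\begin{itemize}
\item If $A$ is $C^{0,1}$ or $C^{1,1}$, then it is of the same class as a map into $L(V,H)$.
\item If $A$ is a $C^k$-curve, $k<\infty$, then its weak derivatives $A^{(l)}(t)\in L(V,H)$, $l\le k$, are locally bounded and weakly continuous. Those with $l<k$ are locally Lipschitz in norm. So $A$ is $C^{k-1}$ as a map into $L(V,H)$.
\end{itemize}
Inversion of operators is smooth. Hence $R(x,\zeta)=(A(x)-\zeta)^{-1}\in L(H,V)$ is defined on an open set and has the same regularity in norm as $A$.

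For a $C^k$-curve the resolvent need not be $C^k$ in norm; see the resolvent example in \cite{KM03}. The next lemma avoids this loss, because \eqref{GB} involves only matrix elements of the resolvent between fixed vectors.

\begin{lemma}[Reduction lemma]\label{reduce}
Let $A$ be $C^k$ on $\R$, or $C^{0,1}$ or $C^{1,1}$ on $\R^n$. Let $D$ be an open disc whose boundary misses $\spec A(x_0)$. Then, near $x_0$, there is a family $M(x)$ of normal matrices of the same class as $A$ whose eigenvalues are those of $A(x)$ in $D$, with multiplicities.
\end{lemma}

\begin{proof}
The Riesz projection of $A(x)$ for $D$ is orthogonal, of finite rank, and norm continuous near $x_0$. So the construction in \ref{split} applies without change, with $R(x,\zeta)$ in \eqref{GB}, and we put $M=G^{-1/2}BG^{-1/2}$. It remains to see that $G$ and $B$ are of the class of $A$. This is clear for $C^{0,1}$ and $C^{1,1}$.

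For $C^k$ we may assume that $k$ is finite. Let $f,g\in H$, and let $R^*$ be the adjoint of $R$ as an operator in $H$. We claim that
\begin{equation}\label{weakder}
\partial_t^k\ip{Rf}{g}=-\ip{A^{(k)}Rf}{R^*g}+\ip{Qf}{g},
\end{equation}
where $Q(t,\zeta)\in L(H,H)$ is norm continuous. For $k=1$ this holds with $Q=0$. Indeed, suppressing $\zeta$,
\[
\ip{(R(t)-R(s))f}{g}=-\ip{(A(t)-A(s))R(s)f}{R(t)^*g},
\]
the difference quotients of $A$ are bounded and converge weakly, and $R(t)^*g$ converges in norm. For $k\ge2$, the derivative $\partial_t^{k-1}R$ is the sum of $-RA^{(k-1)}R$ and of products of $R,A',\dots,A^{(k-2)}$. These products are $C^1$ in norm. The function $\ip{A^{(k-1)}Rf}{R^*g}$ can be differentiated by the product rule, since $A^{(k-1)}$ is weakly $C^1$ while $Rf\in V$ and $R^*g\in H$ are $C^1$ in norm. This proves \eqref{weakder}.

The right-hand side of \eqref{weakder} is continuous in $(t,\zeta)$, because $A^{(k)}$ is locally bounded and weakly continuous, and $Rf$ and $R^*g$ are norm continuous. So we may differentiate $k$ times under the integrals in \eqref{GB}, and $G$ and $B$ are $C^k$.
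\end{proof}

\begin{lemma}\label{growth}
For each compact set $K$ of parameters there is $C_K$ such that every eigenvalue $\la$ which is continuous at $x_0\in K$ satisfies
\[
\limsup_{x\to x_0}\frac{|\la(x)-\la(x_0)|}{|x-x_0|}\le C_K(1+|\la(x_0)|).
\]
Consequently, if $n=1$ and $\la$ is continuous on an interval contained in $K$, then $\log(1+|\la|)$ is Lipschitz there with constant $C_K$.
\end{lemma}

\begin{proof}
Each graph norm is equivalent to the norm of $V$, by the open mapping theorem. By norm continuity of $A$, we have $\|v\|_V\le C(\|v\|+\|A(x)v\|)$ uniformly for $x$ in a compact neighborhood of $K$. So a unit eigenvector for $\la(x)$ satisfies $\|v\|_V\le C(1+|\la(x)|)$. Now use Lemma~\ref{slope} and the Lipschitz continuity of $A$. The last assertion holds because all Dini derivatives of $\log(1+|\la|)$ are bounded by $C_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(A)}]
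We form the space of all expansions of eigenvalues, and give it a topology for which continuous sections are eigenvalues that have an expansion at every point.

Let $s\in\R$, let $m$ be an integer with $1\le m\le k$, and let $p$ be a polynomial of degree at most $m$. Choose a disc $D\ni p(s)$ whose boundary misses $\spec A(s)$, and apply Lemma~\ref{reduce} and Proposition~\ref{normalform}. Let $w_m(s,p)$ be the size of the block $F_l$ if $p=p_l$, and $0$ if $p$ is not among the $p_l$. Distinct polynomials of degree at most $m$ differ by at least $c|t-s|^m$ near $s$, for some $c>0$. Hence, for each sufficiently small $\ep>0$, all $t\ne s$ close enough to $s$ satisfy
\begin{equation}\label{count}
\#\{\mu\in\spec A(t):|\mu-p(t)|<\ep|t-s|^m\}=w_m(s,p),
\end{equation}
where multiplicities are counted. In particular, $w_m(s,p)$ does not depend on the choices made. The sum of the $w_m(s,p)$ with $p(s)=\mu$ is the multiplicity of $\mu$ in $\spec A(s)$. Write $q^{[m]}$ for the truncation at order $m$ of a polynomial or formal series $q$ in powers of $t-s$. If $m<k$, then $w_m(s,p)$ is the sum of the $w_{m+1}(s,q)$ with $q^{[m]}=p$, since truncating a decomposition of order $m+1$ gives one of order $m$.

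For $k<\infty$ let $X$ be the set of pairs $(s,p)$ with $w(s,p):=w_k(s,p)>0$. For $k=\infty$ let $X$ be the set of pairs $(s,p)$, where $p$ is a formal series in $t-s$ with $w_m(s,p^{[m]})>0$ for all $m$. These integers are nonincreasing in $m$, and we let $w(s,p)$ be their eventual value. In both cases put $\tau(s,p)=s$, and let $\Lambda(s,p)$ be the constant term $p(s)$. Then
\begin{equation}\label{mult}
\sum_{\tau(\xi)=s,\ \Lambda(\xi)=\mu}w(\xi)=\text{the multiplicity of $\mu$ in $\spec A(s)$}.
\end{equation}
For $k=\infty$ this holds because the number of polynomials $p$ with $p(s)=\mu$ and $w_m(s,p)>0$ is nondecreasing in $m$ and bounded, hence eventually constant.

For $\xi=(s,p)\in X$, an integer $1\le m\le k$, and $\ep>0$, define
\[
O(\xi,m,\ep)=\{\xi\}\cup\big\{\eta\in X: 0<|\tau(\eta)-s|<\ep,\ |\Lambda(\eta)-p^{[m]}(\tau(\eta))|<\ep|\tau(\eta)-s|^m\big\}.
\]

\begin{claim}\label{cl1}
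These sets are open and form neighborhood bases for a Hausdorff topology on $X$. The maps $\tau$ and $\Lambda$ are continuous, and $w$ is admissible.
\end{claim}

If $m\le m'$ and $\delta$ is small, then $O(\xi,m',\delta)\subseteq O(\xi,m,\ep)$. On $O(\xi,m,\delta)$ the map $(\tau,\Lambda)$ is uniformly close to its value at $\xi$ for small $\delta$. The conditions on $\eta\ne\xi$ in the definition of $O(\xi,m,\ep)$ are open conditions on $(\tau(\eta),\Lambda(\eta))$, so this set contains $O(\eta,1,\delta)$ for small $\delta$. Thus we obtain a topology, and $\tau$ and $\Lambda$ are continuous.

Points over different parameters are separated by $\tau$. If $\xi=(s,p)$ and $\eta=(s,q)$ are distinct, then $p^{[m]}\ne q^{[m]}$ for some $m$, and $O(\xi,m,\ep)$ and $O(\eta,m,\ep)$ are disjoint for small $\ep$. Finally, take $m=k$ if $k<\infty$, and $m$ large otherwise. Then $O(\xi,m,\ep)$ is regular for small $\ep$, by \eqref{count} and \eqref{mult}. This proves Claim~\ref{cl1}.

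\begin{claim}\label{cl2}
Let $\omega\le w$ be an admissible weight. Through each point of positive weight $\omega$ passes an $\omega$-section defined on all of $\R$.
\end{claim}

By Lemma~\ref{local} and Zorn's lemma there is a maximal $\omega$-section $\sigma$ through the point, defined on an open interval. Suppose that this interval has a finite endpoint $b$. The continuous eigenvalue $\Lambda\circ\sigma$ is bounded near $b$, by Lemma~\ref{growth}. So, near $b$, it has values in a disc $D$ whose boundary misses $\spec A(b)$. By \eqref{mult} and Lemma~\ref{reduce}, $w(\Lambda^{-1}(D),t)$ is finite and constant for $t$ near $b$. Lemma~\ref{limit}(2), applied to $w$, shows that $\sigma$ converges to a point $\xi$ over $b$. We have $\omega(\xi)\ge1$, for otherwise an $\omega$-regular neighborhood of $\xi$ could not contain $\sigma(t)$ for $t$ near $b$. By Lemma~\ref{local} we can continue $\sigma$ beyond $b$. This contradiction proves Claim~\ref{cl2}.

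\begin{claim}\label{cl3}
There are $w$-sections $\sigma_j:\R\to X$ such that the functions $\la_j=\Lambda\circ\sigma_j$ parameterize the eigenvalues of $A$.
\end{claim}

List the points over $0$ as $\xi_1,\xi_2,\dots$, each repeated according to its weight. Put $\omega_0=w$. By Claim~\ref{cl2} and Lemma~\ref{subtract}, we may recursively choose a global $\omega_{j-1}$-section $\sigma_j$ through $\xi_j$ and form the admissible weight $\omega_j=\omega_{j-1}-1_{\sigma_j(\R)}$. Since $|\la_j(0)|\to\infty$, Lemma~\ref{growth} gives $|\la_j|\to\infty$ uniformly on compact sets. So each point of $X$ has a neighborhood on which $\omega_j$ is eventually independent of $j$. Hence $\omega_\infty=\lim_j\omega_j$ is admissible. It vanishes over $0$, and therefore everywhere, by Claim~\ref{cl2}. Thus $w=\sum_j1_{\sigma_j(\R)}$, and Claim~\ref{cl3} follows from \eqref{mult}.

\smallskip
It remains to check the regularity of $\la=\la_j$. Let $s\in\R$ and $\sigma_j(s)=(s,p)$, and fix an integer $1\le m\le k$. Continuity of $\sigma_j$ at $s$ gives
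\begin{equation}\label{exp}
\la(t)=p^{[m]}(t)+o(|t-s|^m).
\end{equation}
Since $s$ is arbitrary, $\la$ is differentiable everywhere. Take the decomposition of order $m$ at $s$ that defines $w_m(s,p^{[m]})$, so that $p^{[m]}=p_l$ for some $l$. For $t\ne s$ near $s$, the eigenvalues of the other blocks have distance at least $c|t-s|^m$ from $p_l(t)$, for some $c>0$. By \eqref{exp}, $\la-p_l$ is therefore an eigenvalue of $F_l$ near $s$. Lemma~\ref{slope} yields
\[
|\la'(t)-p_l'(t)|\le\|F_l'(t)\|=o(|t-s|^{m-1}),
\]
and $\la'(s)=p_l'(s)$ by \eqref{exp}. So $\la'$ has a Taylor expansion of order $m-1$ at $s$. The case $m=1$ shows that $\la$ is $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(B)}]
By Lemma~\ref{reduce}, a differentiable eigenvalue of $A$ is locally an eigenvalue of a $C^{1,1}$-curve of normal matrices. Apply Proposition~\ref{W21}.
\end{proof}

The last two parts use the following observation. Let $S$ be a multiset in $\C^q$ with finitely many elements in each bounded set. For a disc $D\subseteq\C$, let $S_D$ consist of the elements of $S$ whose first coordinate lies in $D$. If $S$ has at least $j$ elements of norm less than $\rho$, and $D\supseteq\{|\zeta|\le3\rho\}$, then
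\begin{equation}\label{cutoff}
S^z_j=(S_D)^z_j\qquad\text{for }|z|<\rho .
\end{equation}
Indeed, these $j$ elements have distance less than $2\rho$ from $z$, while the elements outside $S_D$ have distance greater than $2\rho$.

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(C)}]
Here $\la_j(x)=(\spec A(x))^z_j$. Fix $j$ and $x_0$, and let $\rho$ be any sufficiently large number. By Lemma~\ref{reduce}, $A(x)$ has at least $j$ eigenvalues of modulus less than $\rho$ for $x$ near $x_0$. Choose a disc $D\supseteq\{|\zeta|\le3\rho\}$ whose boundary misses $\spec A(x_0)$, and let $M$ be given by Lemma~\ref{reduce}. By \eqref{cutoff}, on a neighborhood $U$ of $x_0$ we have
\[
\la_j(x)=(\spec M(x))^z_j\qquad\text{for all }|z|<\rho .
\]
In particular, $\la_j$ is bounded on $U$. By \eqref{HW} and Proposition~\ref{lift}, $\la_j\in BV_\loc(U)$ for a.e.\ such $z$. At each point, $\Re\la_j$ equals one of the ordered eigenvalues of $\Re M$, and these are locally Lipschitz. The same holds for $\Im\la_j$ and $\Im M$. So $\la_j\in SBV_\loc(U)$, by Lemma~\ref{mix}. For given $j$ and a given bounded set of points $z$, countably many such $U$ cover $\R^n$. Hence, for a.e.\ $z\in\C$, all $\la_j$ belong to $SBV_\loc(\R^n)$.

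Consider the Borel set of pairs $(x,z)$ such that $z$ is equidistant from two distinct eigenvalues of $A(x)$. For each $x$, its section is a countable union of lines. By Fubini's theorem, for a.e.\ $z$, almost no $x$ is such that $(x,z)$ lies in this set. If $(x_0,z)$ does not lie in it, then every $\la_j$ is continuous at $x_0$. This follows from \eqref{HW} and Lemma~\ref{sort}(1) with $S=\spec M(x_0)$, since the maximum there is $0$ for small $\delta$. At such $x_0$, Lemma~\ref{growth} bounds the upper limit of the difference quotients of $\la_j$. By Stepanov's theorem \cite[3.1.9]{Federer}, a function is differentiable at almost every point where this upper limit is finite. So $\la_j$ is differentiable a.e., and Lemma~\ref{growth} gives the asserted bound for the gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(D)}]
This time we sort the eigenvalues together with their gradients. Let $(\mu_j)$ be a parameterization provided by (C). For $x$ outside a null set, consider the multiset
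\[
S(x)=[(\mu_j(x),\nabla\mu_j(x)):j\ge1]\quad\text{in }\C^{1+n}.
\]
For $z\in\C^{1+n}$ define $(\la_j(x),\gamma_j(x))=S(x)^z_j\in\C\times\C^n$, and put $\la_j=\mu_j$ on the null set. Then $(\la_j)$ is a parameterization of the eigenvalues.

Fix $j$ and $x_0$. By (C), for all large $\rho$ the first $j$ elements in the definition of $S(x)$ have norm less than $\rho$ for a.e.\ $x$ near $x_0$. Choose $D$ and $M$ as in the proof of (C); now $M$ is $C^{1,1}$, of size $N$, say. On a small neighborhood $U$ of $x_0$, the multiset $S_D(x)$ has $N$ elements and is essentially bounded, by the gradient bound in (C). By \eqref{cutoff}, $(\la_j,\gamma_j)=(S_D)^z_j$ a.e.\ on $U$ for $|z|<\rho$.

For $\theta\in\R$ let $\nu^\theta_1\le\dots\le\nu^\theta_N$ be the eigenvalues of $\Re(e^{-\ii\theta}M)$, and put $u^\theta_l=(\nu^\theta_l,\nabla\nu^\theta_l)$. By Proposition~\ref{herm}, $u^\theta_l\in SBV_\loc(U)$. We claim that
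\begin{equation}\label{jets}
\pr_\theta S_D(x)=[u^\theta_1(x),\dots,u^\theta_N(x)]\qquad\text{for a.e.\ }x\in U .
\end{equation}
Indeed, $U$ is a countable union of measurable sets, on each of which there are fixed distinct indices $j_1,\dots,j_N$ with $\mu_{j_l}\in D$ and $\nu^\theta_l=\Re(e^{-\ii\theta}\mu_{j_l})$ for all $l$. On such a set the gradients of the two sides agree a.e., by (BV$_2$).

By Lemma~\ref{proj} and \eqref{jets}, for fixed small $y$ and a.e.\ $x\in U'\Subset U$,
\[
d(S_D(x+y),S_D(x))\le C\sum_{\theta\in\Theta}\sum_{l=1}^N|u^\theta_l(x+y)-u^\theta_l(x)| .
\]
So $S_D$ satisfies \eqref{transl}. By Proposition~\ref{lift}, $(\la_j,\gamma_j)\in BV_\loc(U)\cap L^\infty(U)$ for a.e.\ $z$ with $|z|<\rho$. The real and imaginary parts of $(\la_j,\gamma_j)$ are a.e.\ among the $u^0_l$ and the $u^{\pi/2}_l$, respectively, by \eqref{jets}. Lemma~\ref{mix} thus gives $(\la_j,\gamma_j)\in SBV_\loc(U)$. As in (C), it follows that for a.e.\ $z\in\C^{1+n}$ all $(\la_j,\gamma_j)$ belong to $SBV_\loc(\R^n)\cap L^\infty_\loc(\R^n)$.

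Finally, the countably many sets $\{(\la_j,\gamma_j)=(\mu_l,\nabla\mu_l)\}$, $l\ge1$, cover almost all of $\R^n$. By (BV$_2$), $\nabla\la_j=\nabla\mu_l=\gamma_j$ a.e.\ on each of them.
\end{proof}

\section{The results are sharp}\label{secex}

The order of the expansions in (A) cannot be raised, as $1\times1$ matrices show. By Example~\ref{ex3}, which varies the example in \cite{KM03}, nothing analogous holds for $\la_j''$ and the exponent $1$ in (B) is optimal, even for $C^\infty$-curves. It also shows that (D) does not extend to second derivatives, since $BV$-functions of one variable are locally bounded.

By Example~\ref{ex1}, jumps cannot be avoided in (C) and (D), even for linear families. Example~\ref{ex2} shows that the set of discontinuities may have infinite $(n-1)$-dimensional measure; a similar construction for radicals appears in \cite{PR20}.

\begin{example}[$SBV$ cannot be replaced by $W^{1,1}$]\label{ex1}
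For $x\in\C\cong\R^2$ let
\[
W(x)=\begin{pmatrix}0&x&0\\0&0&x\\ \bar x&0&0\end{pmatrix}.
\]
Then $WW^*=W^*W=|x|^2\I$, and the eigenvalues are the solutions of $\la^3=|x|^2x$. On a circle about $0$ the right-hand side has winding number $1$, so no eigenvalue is continuous on such a circle. A $W^{1,1}$-function has a continuous representative on almost every one of these circles. Hence no eigenvalue is $W^{1,1}$ near $0$.
\end{example}

\begin{example}[The discontinuities may have infinite length]\label{ex2}
Choose disjoint discs with centers $x_l$ and radii $r_l=1/l$ in a bounded subset of $\C$; for instance, place those with $2^i\le l<2^{i+1}$ in the $i$th of a stack of rows. Let $\varphi$ be a smooth function with compact support in the open unit disc which equals $1$ for $|x|\le1/2$. Then
\[
f(x)=\sum_{l\ge1}2^{-l}\varphi\Big(\frac{x-x_l}{r_l}\Big)(x-x_l)
\]
is $C^\infty$, and so is the normal family $W\circ f$. As in Example~\ref{ex1}, any eigenvalue has a point of discontinuity on each circle of radius less than $r_l/2$ about $x_l$. So its set of discontinuities has one-dimensional Hausdorff measure at least $\sum_lr_l/2=\infty$.
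\end{example}

\begin{example}[Second derivatives need not be in $L^p$ for any $p>1$]\label{ex3}
Let $\varphi$ be smooth with compact support in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Put $t_l=2^{-l}$, $r_l=2^{-l-2}$, $a_l=2^{-l^2}$, and $\ep_l=2^{-l^3-3}$. The terms of
\[
M(t)=\sum_{l\ge1}a_l\,\varphi\Big(\frac{t-t_l}{r_l}\Big)\begin{pmatrix}t-t_l&\ep_l\\ \ep_l&t_l-t\end{pmatrix}
\]
have disjoint supports, and the series converges with all its derivatives. For $|t-t_l|\le\ep_l$ the eigenvalues are $\pm a_l\sqrt{(t-t_l)^2+\ep_l^2}$, and their second derivatives have modulus at least $a_l/(3\ep_l)$. So every eigenvalue $\la$ which is twice (approximately) differentiable a.e.\ satisfies
\[
\int_{t_l-\ep_l}^{t_l+\ep_l}|\la''|^p\,dt\ge2\cdot3^{-p}a_l^p\,\ep_l^{1-p}\longrightarrow\infty\qquad(l\to\infty)
\]
for each $p>1$. In particular, $\la''$ is unbounded near $0$.
\end{example}

\end{document}
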